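# Optimal Multiplication of Tristate Numbers in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tristate numbers, also called known bits, record for each bit of a machine word whether it is 0, 1 or unknown. Compilers and the Linux eBPF verifier rely on them. Optimal abstract operators are known for addition, subtraction and the bitwise operations. For multiplication, the efficient algorithms lose information, and the optimal result has been obtained only by enumeration or constraint solving. We compute the optimal product of two $n$-bit tristate numbers with $O(n)$ word operations, the same order as the non-optimal algorithms in use. The method rests on a signed lift of the product from residues to integers. The lift moves in small steps, and it is monotone in every unknown bit whose mirror bit in the other operand is known. Each output bit is therefore decided by a constant number of concrete products, after a test performed for all output bits at once. The method extends to sums of products, double-width products and operands constrained by ranges. We also show where it must stop: deciding whether an output bit is known is coNP-complete for division, for remainder and for products of three factors.

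## 1 Introduction

Many facts about low-level code concern individual bits: a pointer is aligned, a flag is clear, an index fits in a byte. The abstract domain of *tristate numbers*, or *tnums*, expresses such facts by assigning to each bit one of the values $0$, $1$ or $\mu$ (unknown) [7, 8, 10]. The Linux kernel uses it to decide whether an eBPF program may be loaded, so a lost bit can cause a safe program to be rejected.

Abstract interpretation prescribes a most precise version of every operation, its *best correct approximation* [2]. The definition ranges over all concrete operands, of which there may be $4^n$ pairs. Vishwanathan et al. [10] proved that the kernel's constant-time addition and subtraction are nevertheless optimal. For multiplication they gave an $O(n)$ algorithm, which was merged into the kernel, and observed that it is not optimal. Edamana et al. [3] have recently improved its precision. To our knowledge, no optimal algorithm running in time polynomial in $n$ was known.

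**Research question.** These results leave the following problem open.

> *Can the most precise product of two tristate numbers be computed efficiently?*

We show that it can, in a linear number of word operations.

**The challenges.** Two features separate multiplication from addition.

*Challenge 1: Partial products are correlated.* Long multiplication uses each input bit many times. An algorithm that adds abstract partial products treats these uses as independent, even when every single addition is optimal.

*Challenge 2: Carries are not single bits.* In a sum of two words, the carry into a position is one bit and is monotone in the operands. Comparing the least and the greatest operands then suffices [10]. In a product, the carry can be of order $n$, and the output shows only its parity. Two extreme inputs can agree on an output bit that changes between them.

**Our contribution.** We treat each output position $k$ separately and replace the product modulo $2^{k+1}$ by an integer $S_k(x,y)$ congruent to it.

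*A signed lift.* The lift is the schoolbook sum truncated at column $k$, with that last column counted negatively. With this sign, flipping one input bit changes $S_k$ by at most $2^k$. Hence $S_k$ cannot pass over a block of $2^k$ consecutive integers without landing in it. Bit $k$ is known exactly when the minimum and the maximum of $S_k$ lie in the same block.

*Explicit extremal points.* The direction in which $S_k$ moves when $x_i$ is flipped depends only on the bit $y_{k-i}$. When that bit is known, the extremal values of $x_i$ can be read off. Positions where both bits are unknown require case splitting. An averaging argument shows that two such positions already make the output bit unknown, so there are at most four cases.

*Linear time.* Evaluating the lift directly costs $O(n)$ word operations per output bit. We avoid this by discarding, with four convolutions, all positions at which the lift has a large range. At the remaining positions, ordinary machine products determine the answer.

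**Summary.** Our results are as follows.

- We characterise the known bits of a product (Theorem 4.6) and compute all of them with $O(n)$ word operations (Theorem 5.4).
- We obtain optimal polynomial-time operators for sums of products, double-width products, products of range-constrained operands and division by a constant (Proposition 6.1).
- We prove that the optimal operators for division, remainder and three-factor products are coNP-hard (Theorem 6.3). This classifies the arithmetic and logic operations of eBPF (Corollary 6.4).

Proofs are collected in the appendix.

## 2 Illustrative Example

Take 4-bit words, and let $x$ and $y$ both be described by $00\mu1$, so that $x,y\in\{1,3\}$. The possible products are $0001$, $0011$ and $1001$. The optimal result is $\mu0\mu1$.

**Adding partial products.** The algorithm of [10] multiplies the known parts, obtaining $0001$. It then adds the uncertain partial products $00\mu0$ and $0\mu\mu0$, and returns $\mu\mu\mu1$. Bit 2 is lost: column 2 contains the term $x_1y_1$ and receives a carry also equal to $x_1y_1$, but the algorithm cannot see that they cancel.

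**Lifting the product.** For $k=2$ the lift is
$$S_2=1+2x_1+2y_1-4x_1y_1 .$$
It takes only the values $1$ and $3$. Both lie in the block $[0,4)$, so bit 2 is known to be $0$.

For $k=1$ the lift is $S_1=1-2x_1-2y_1$. Its extreme values $1$ and $-3$ come from the products $1\cdot1$ and $3\cdot3$, which agree on bit 1. However, $1$ and $-3$ lie in different blocks of length 2. The lift thus reveals that bit 1 changes between these two inputs.

**The loss can be linear in the word length.** Let $n=3r$, let $c_0=(2^n-1)/7=001\,001\cdots001$, and multiply $x\in\{4,5,6,7\}$, that is $0\cdots01\mu\mu$, by the constant
$$c=2^n-c_0=110\cdots110\,111 .$$
In either order of the operands, the uncertain partial products cover every column, and the algorithm of [10] returns no known bit. Yet $xc\equiv1+(7-x)c_0\pmod{2^n}$, so the $r-1$ bits at positions $5,8,\dots,n-1$ are always $0$. For instance, when $n=9$ we have $S_5=28-9x_0-18x_1$, which stays in $[0,32)$.

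## 3 Tristate Numbers

**Words and tnums.** A *word* is an integer in $[0,2^n)$, and $x_i$ denotes bit $i$ of $x$. We write $\&$, $\mid$ and $\oplus$ for bitwise and, or and exclusive or.

A *tnum* is a pair of words $P=(P.v,P.m)$ with $P.v\mathbin{\&}P.m=0$. Bit $i$ of $P$ is *unknown* if bit $i$ of the mask $P.m$ is 1. Otherwise it is *known*, with the value given by $P.v$. The set $\gamma(P)$ consists of the words that agree with all known bits of $P$. Its least element is $\underline P=P.v$ and its greatest is $\overline P=P.v\mid P.m$. We omit the empty abstract value, on which all operators are strict.

**Best correct approximations.** For a non-empty set $X$ of words, $\alpha(X)$ is the tnum whose known bits are those on which all members of $X$ agree. The *optimal* abstraction of a binary operation $f$ is
$$f^\sharp(P,Q)=\alpha\{f(x,y): x\in\gamma(P),\ y\in\gamma(Q)\},$$
and similarly for other arities. We write $P\times^\sharp Q$ for the optimal abstraction of multiplication modulo $2^n$.

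The join $\sqcup$ of tnums keeps the bits that are known and equal in all arguments. Since $\alpha$ maps unions to joins, an exact cover of the operands loses no precision.

**Lemma 3.1 (Case splitting).** *If $\gamma(P)=\bigcup_s\gamma(P_s)$ and $\gamma(Q)=\bigcup_t\gamma(Q_t)$, then $f^\sharp(P,Q)=\bigsqcup_{s,t}f^\sharp(P_s,Q_t)$.*

**Cost model.** A *word operation* is a memory access, a comparison, a bitwise operation, a shift, or an addition, subtraction or multiplication modulo $2^n$. Polynomial time and hardness always refer to inputs whose word length $n$ is unbounded.

## 4 The Known Bits of a Product

### 4.1 The Signed Lift

Let $C$ be a product of sets of the form $\gamma(P)$. Two points of $C$ are *adjacent* if they differ in exactly one bit of one operand. The following observation replaces a question about parity by one about extreme values.

**Lemma 4.1 (No jumps).** *Let $h\ge1$, and let $S:C\to\mathbb Z$ satisfy $|S(z)-S(z')|\le h$ for all adjacent $z,z'$. Then the parity of $\lfloor S/h\rfloor$ is constant on $C$ if and only if $\lfloor\min_C S/h\rfloor=\lfloor\max_C S/h\rfloor$.*

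To apply it, we need a representative of $xy$ modulo $2^{k+1}$ with steps of size at most $2^k$. Write
$$\langle w\rangle_p=\sum_{j<p}w_j2^j-w_p2^p$$
for the lowest $p+1$ bits of $w$ read in two's complement.

**Definition 4.2 (Lift, level, partner).** For $0\le k<n$, the *lift* at position $k$ is
$$S_k(x,y)=\sum_{i+j<k}x_iy_j2^{i+j}-2^k\sum_{i+j=k}x_iy_j .$$
The *level* of $(x,y)$ is $\lfloor S_k(x,y)/2^k\rfloor$. For $i\le k$, the bits $x_i$ and $y_{k-i}$ are *partners*. By convention, a bit at a position above $k$ has a known partner equal to $0$. ◊

**Lemma 4.3 (Properties of the lift).**

1. *$S_k(x,y)\equiv xy\pmod{2^{k+1}}$. Hence bit $k$ of $xy$ is the parity of the level.*
2. *For $i\le k$, changing $x_i$ from $0$ to $1$ adds $2^i\langle y\rangle_{k-i}$ to $S_k$. This amount lies in $[0,2^k)$ if the partner of $x_i$ is $0$, and in $[-2^k,0)$ if it is $1$. The symmetric statement holds for $y$. Bits above $k$ have no effect.*

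By Lemmas 4.1 and 4.3, bit $k$ of $P\times^\sharp Q$ is known exactly when the level is constant on $\gamma(P)\times\gamma(Q)$. In particular, it is unknown whenever two values of $S_k$ differ by at least $2^k$.

### 4.2 Extremal Points

An *unknown pair* at position $k$ is a pair of partners that are both unknown. Each such pair forces the lift to vary by half a block.

**Lemma 4.4 (Unknown pairs).** *If $P$ and $Q$ have $t$ unknown pairs at position $k$, then $\max S_k-\min S_k\ge t\,2^{k-1}$ on $\gamma(P)\times\gamma(Q)$.*

Two unknown pairs therefore make the output bit unknown. One pair need not, as bit 2 in §2 shows. Without unknown pairs, the extreme values are attained at explicit points.

**Lemma 4.5 (Extremal points).** *Suppose that there is no unknown pair at position $k$. Let $(x^-,y^-)$ give each unknown bit the value of its partner, and let $(x^+,y^+)$ give it the opposite value. Then $S_k$ attains its minimum on $\gamma(P)\times\gamma(Q)$ at $(x^-,y^-)$ and its maximum at $(x^+,y^+)$.*

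When there is exactly one unknown pair, the *cases* of $(P,Q)$ at $k$ are the four pairs of tnums obtained by fixing its two bits. When there is none, the only case is $(P,Q)$ itself. No case has an unknown pair at $k$.

**Theorem 4.6 (Known bits of a product).** *Bit $k$ of $P\times^\sharp Q$ is known if and only if there is at most one unknown pair at $k$, and the points $(x^-,y^-)$ and $(x^+,y^+)$ of all the cases have the same level. Its value is then the parity of that level.*

The criterion requires at most eight evaluations of $S_k=\sum_{i\le k}x_i2^i\langle y\rangle_{k-i}$. It already gives an optimal multiplication with $O(n^2)$ word operations.

## 5 A Linear-Time Algorithm

A machine multiplication gives $S_k$ only modulo $2^{k+1}$. We recover the missing information by moving from the minimum to the maximum in four steps, each known to be smaller than the modulus.

For words $m$ and $w$, define
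$$D_k(m,w)=\sum_{i\le k}m_i\,2^i\,\bigl|\langle w\rangle_{k-i}\bigr| .$$
The *spreads* of $(P,Q)$ at $k$ are the four numbers
$$D_k(P.m,\overline Q),\qquad D_k(P.m,\underline Q),\qquad D_k(Q.m,\overline P),\qquad D_k(Q.m,\underline P).$$
For a case $(P',Q')$ at $k$, its *path* consists of the five points
$$z^0=(x^-,y^-),\quad z^1=(\overline{P'},y^-),\quad z^2=(x^+,y^-),\quad z^3=(x^+,\overline{Q'}),\quad z^4=(x^+,y^+).$$

**Lemma 5.1 (Spreads).**

1. *If some spread is at least $2^k$, then bit $k$ of $P\times^\sharp Q$ is unknown.*
2. *Suppose that there is at most one unknown pair at $k$. On the path of any case, and for $s=1,\dots,4$, the increment $S_k(z^s)-S_k(z^{s-1})$ lies between $0$ and the $s$-th spread.*

**Lemma 5.2 (Residue test).** *Suppose that there is at most one unknown pair at $k$ and that all spreads are less than $2^{k+1}$. Let $r_0,\dots,r_4$ be the products modulo $2^{k+1}$ at the points of the path of a case $(P',Q')$. Then bit $k$ of $P'\times^\sharp Q'$ is known if and only if $r_0\le r_1\le\dots\le r_4$ and these five residues agree on bit $k$.*

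Lemma 5.1(1) has threshold $2^k$, whereas Lemma 5.2 has threshold $2^{k+1}$. This gap lets us approximate the spreads with only logarithmic precision. Moreover, the spreads involve words that do not depend on $k$, so all positions can be handled together.

**Lemma 5.3 (Filter).** *Given words $m$ and $w$, one can compute with $O(n)$ word operations a word $\mathsf{flags}(m,w)$ such that, for every $k<n$:*

- *if its bit $k$ is $1$, then $D_k(m,w)\ge2^k$;*
- *if its bit $k$ is $0$, then $D_k(m,w)<2^{k+1}$.*

Let $\mathsf{rev}_k(w)$ be the word whose bit $i$ is $w_{k-i}$ for $i\le k$, and $0$ for $i>k$. It can be maintained through $\mathsf{rev}_k(w)=2\,\mathsf{rev}_{k-1}(w)+w_k$. In the algorithm below, `^` denotes exclusive or.

```
Algorithm 1: optimal multiplication of tnums P and Q

F := flags(P.m, Q.v | Q.m) | flags(P.m, Q.v)
   | flags(Q.m, P.v | P.m) | flags(Q.m, P.v)

for k := 0 to n-1:
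    u  := P.m & rev_k(Q.m)                  // unknown pairs, in P
    u' := Q.m & rev_k(P.m)                  // unknown pairs, in Q
    if bit k of F is 1, or u & (u-1) != 0:
        R[k] := unknown; continue
    m := P.m ^ u;   m' := Q.m ^ u'
    for each a in {0, u} and a' in {0, u'}:         // the cases
        x := P.v | a  | (m  & rev_k(Q.v))
        y := Q.v | a' | (m' & rev_k(P.v))
        form the list, modulo 2^(k+1),
          x*y, (x|m)*y, (x^m)*y, (x^m)*(y|m'), (x^m)*(y^m')
    if every list is non-decreasing and
       all entries of all lists have the same bit b at position k:
        R[k] := b
    else:
        R[k] := unknown
return R
```

**Theorem 5.4 (Optimal multiplication).** *Algorithm 1 returns $P\times^\sharp Q$ and uses $O(n)$ word operations.*

## 6 Beyond a Single Product

### 6.1 Tractable Extensions

Composing optimal operators does not in general give an optimal operator. Lifts, however, can be added before any information is discarded. Together with case splitting, this gives the following extensions.

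**Proposition 6.1 (Extensions).** *The optimal tnum result can be computed:*

1. *in polynomial time for $x^{(1)}y^{(1)}+\dots+x^{(r)}y^{(r)}$ modulo $2^n$, where the $2r$ operands range independently over given tnums;*
2. *with $O(n)$ word operations for the $2n$-bit product, signed or unsigned;*
3. *with $O(n^3)$ word operations for $xy$ modulo $2^n$, when each operand ranges over a non-empty intersection of a tnum and an interval;*
4. *in polynomial time for $\lfloor x/c\rfloor$, where $c\ge1$ is a known word.*

Item 1 includes multiply-add, sums of many operands and linear forms with constant coefficients.

### 6.2 Limits of Tractability

The *known-bit problem* for an operation $f$ takes tnums and a position $k$, and asks whether bit $k$ of the optimal result is known. For the operations considered here it is in coNP, since two concrete inputs with different output bits certify a negative answer.

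A product of two factors is tractable because its quadratic coefficients are fixed powers of two. A third factor, even a constant one, can encode arbitrary coefficients.

**Lemma 6.2 (Encoding coefficients).** *Let $\Sigma$ be a finite set of non-negative integers, and let $(a_s)_{s\in\Sigma}$ be integers with $A=\sum_s|a_s|\ge1$. Put*
$$\ell=\lceil\log_2 8A\rceil,\qquad d=\ell+\lceil\log_2|\Sigma|\rceil,\qquad N=\ell+d\max\Sigma,\qquad \xi=\sum_{s\in\Sigma}a_s2^{-\ell-sd}.$$
*Then $\xi2^N$ is an integer. If $z=\sum_{s}z_s2^{sd}$ with all $z_s\in\{0,1,2\}$, and $g=\sum_sa_sz_s$, then $|g|+\tfrac12<2^{\ell-1}$ and*
$$\xi z\equiv2^{-\ell}(g+\eta)\pmod 1\qquad\text{for some }|\eta|\le\tfrac14 .$$

**Theorem 6.3 (Hardness).** *The known-bit problem is coNP-complete for each of the following operations, where $c$ is a fully known word given in the input and divisors are non-zero:*

1. *the product $c\,x\,y$ modulo $2^n$;*
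2. *the quotient $\lfloor c/y\rfloor$;*
3. *the remainder $x\bmod c$.*

*Moreover, it is NP-complete to decide whether $\min\{cx\bmod2^n:x\in\gamma(P)\}$ is at most a given bound.*

The last statement marks the limit of Proposition 6.1(3). The known bits of a product are easy to compute, but its tightest enclosing interval is hard.

**Corollary 6.4 (eBPF operations).** *Consider the twelve operations listed in [10], on words of arbitrary length. The optimal tnum operators for* add, sub, neg, mul, and, or, xor, lsh, rsh *and* arsh *are computable in polynomial time. Those for* div *and* mod *are not, unless* $\mathrm P=\mathrm{NP}$.

## 7 Related Work

**Arithmetic on known bits.** Regehr and Duongsaa [8] built sound arithmetic operators from abstract ripple-carry circuits, with a quadratic-time multiplication. Miné [7] studied the closely related bitfield domain and its bitwise operators.

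The closest work is that of Vishwanathan et al. [10]. Their optimality proof for addition compares the inputs with the fewest and the most carries. Lemma 4.5 plays the same role for multiplication, but its extremal inputs depend on the output position. They also describe precise division and remainder as challenging, and Theorem 6.3 gives a complexity-theoretic reason. Edamana et al. [3] give a more precise multiplication for the kernel and formalise it in Rocq. We know of no optimality claim for that algorithm.

**Computing best transformers with solvers.** Reps, Sagiv and Yorsh [9] showed how to obtain best transformers from a decision procedure. Wang et al. [11] synthesise them by bit-vector optimisation. These methods apply to a wide range of operations, but rely on solving NP-hard queries.

**Single bits of a product.** Bryant [1] proved that the middle bit of multiplication needs ordered binary decision diagrams of exponential size. Theorem 4.6 shows that one can nevertheless decide in polynomial time whether a partial assignment makes this function constant.

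Two standard devices appear in our proofs. Lemma 5.3 computes a convolution by integer multiplication, as in [4]. Lemma 6.2 uses the familiar placement of coefficients in well-separated digit blocks of a multiplier.

## 8 Conclusion and Future Work

The optimal product of tristate numbers can be computed within the same asymptotic bound as the approximations now in use. The reason is a lift that has small steps and is monotone after at most four cases are distinguished. Division, remainder and three-factor products can encode hard optimisation problems in a single output bit.

**Future Work.** We have not implemented Algorithm 1 and make no claim about its speed on 64-bit words. Besides the filter, it performs up to twenty multiplications per output bit, so a simpler variant may be preferable at that width. It also remains open whether the optimal product can be computed with $o(n)$ word operations.

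## A Proofs for Sections 3 and 4

**Proof of Lemma 3.1.** The concrete outputs on $\gamma(P)\times\gamma(Q)$ are the union of the outputs on the sets $\gamma(P_s)\times\gamma(Q_t)$. A bit is constant on a union of non-empty sets exactly when it is constant, with one common value, on each of them. ∎

**Proof of Lemma 4.1.** At adjacent points, the values of $\lfloor S/h\rfloor$ differ by at most 1. If they have the same parity, they are therefore equal. Any two points of $C$ are joined by a sequence of adjacent points. Hence the parity is constant if and only if $\lfloor S/h\rfloor$ is constant. Since the floor function is monotone, this is the stated condition. ∎

**Proof of Lemma 4.3.** We have $xy=\sum_{i,j}x_iy_j2^{i+j}$. The terms with $i+j>k$ vanish modulo $2^{k+1}$, and $2^k\equiv-2^k$. This proves (1).

Collecting the terms that contain $x_i$ gives
$$S_k(x,y)=\sum_{i\le k}x_i2^i\langle y\rangle_{k-i}.$$
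The number $\langle y\rangle_p$ lies in $[0,2^p)$ if $y_p=0$, and in $[-2^p,0)$ if $y_p=1$. This proves (2) for $x$. The statement for $y$ follows from $S_k(x,y)=S_k(y,x)$. ∎

**Proof of Lemma 4.4.** Fix arbitrarily all unknown bits that are not in an unknown pair. For each unknown pair $(x_i,y_{k-i})$, choose an independent uniform bit $\beta_i$. Define two random points of $\gamma(P)\times\gamma(Q)$:

- $Z$ has $x_i=y_{k-i}=\beta_i$ in every unknown pair;
- $Z'$ has $x_i=\beta_i$ and $y_{k-i}=1-\beta_i$ in every unknown pair.

Each individual bit has the same mean under $Z$ and $Z'$.

If $x_i$ and $y_j$ do not together form an unknown pair, they are independent under both distributions. The mean of $x_iy_j$ is then the same for $Z$ and $Z'$. For an unknown pair, the mean of $x_iy_{k-i}$ is $1/2$ under $Z$ and $0$ under $Z'$, and its coefficient in $S_k$ is $-2^k$. Thus
$$\mathbb E\,S_k(Z')-\mathbb E\,S_k(Z)=t\,2^{k-1}.$$
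Both means lie between $\min S_k$ and $\max S_k$. ∎

**Proof of Lemma 4.5.** The partner of every unknown bit is known, so it has the same value throughout $\gamma(P)\times\gamma(Q)$. By Lemma 4.3(2), changing an unknown bit from the value of its partner to the opposite value never decreases $S_k$, whatever the other bits are. Every point can be reached from $(x^-,y^-)$ by such changes, and $(x^+,y^+)$ can be reached from every point by such changes. ∎

**Proof of Theorem 4.6.** By Lemmas 4.1 and 4.3, the bit is known exactly when the minimum and the maximum of $S_k$ have the same level.

With two or more unknown pairs, these values differ by at least $2^k$ by Lemma 4.4, so their levels differ. Otherwise the cases cover $\gamma(P)\times\gamma(Q)$ exactly. By Lemma 4.5, the minimum and the maximum are then attained among the listed points. They have the same level if and only if all the listed points do. ∎

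## B Proofs for Section 5

**Proof of Lemma 5.1.** (1) Fix $w\in\gamma(Q)$. The function $x\mapsto S_k(x,w)$ is affine in the unknown bits of $P$. Its coefficients are $2^i\langle w\rangle_{k-i}$ for $i\le k$, and zero for $i>k$. Its maximum and minimum on $\gamma(P)$ therefore differ by exactly $D_k(P.m,w)$. If this is at least $2^k$, the level is not constant and the bit is unknown. Apply this with $w=\overline Q$ and $w=\underline Q$, and symmetrically with the operands exchanged.

(2) Let $I_0$ and $I_1$ be the sets of positions $i\le k$ that are unknown in $P'$ and whose partner is $0$ and $1$, respectively. Such a position is not in the unknown pair, so its partner is already known in $Q$. Hence $\underline Q$, $y^-$ and $\overline Q$ agree at bit $k-i$. At all other bits, $y^-$ lies between $\underline Q$ and $\overline Q$. It follows that
$$0\le\langle y^-\rangle_{k-i}\le\langle\overline Q\rangle_{k-i}\quad(i\in I_0),\qquad \langle\underline Q\rangle_{k-i}\le\langle y^-\rangle_{k-i}<0\quad(i\in I_1).$$

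Among the positions up to $k$, the first step of the path sets exactly the bits in $I_0$. Its increment is
$$\sum_{i\in I_0}2^i\langle y^-\rangle_{k-i}\in\bigl[0,\ D_k(P.m,\overline Q)\bigr].$$
The second step clears exactly the bits in $I_1$. Its increment is
$$\sum_{i\in I_1}2^i\bigl|\langle y^-\rangle_{k-i}\bigr|\in\bigl[0,\ D_k(P.m,\underline Q)\bigr].$$
The last two steps are symmetric, with $x^+$ in place of $y^-$. ∎

**Proof of Lemma 5.2.** Suppose that the bit is known. Then all values of $S_k$ on the case lie in one block $[L2^k,(L+1)2^k)$. On this block, reduction modulo $2^{k+1}$ is a translation. Since $S_k$ is non-decreasing along the path, so are the residues. They also agree on bit $k$.

Conversely, suppose that the residues are non-decreasing and agree on bit $k$. The numbers $S_k(z^s)-S_k(z^{s-1})$ and $r_s-r_{s-1}$ are congruent modulo $2^{k+1}$. Both lie in $[0,2^{k+1})$, the first by Lemma 5.1(2). Hence they are equal, and there is a single integer $q$ with
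$$S_k(z^s)=r_s+q\,2^{k+1}\qquad(s=0,\dots,4).$$
As $r_0$ and $r_4$ agree on bit $k$, the points $z^0$ and $z^4$ have the same level. By Lemma 4.5 they minimise and maximise $S_k$ on the case, so the bit is known. ∎

**Proof of Lemma 5.3.** Let $b=\lceil\log_2n\rceil$. For $p,k<n$, define
$$e_p=\bigl\lfloor2^{b-p}\,|\langle w\rangle_p|\bigr\rfloor\in[0,2^b],\qquad c_k=\sum_{i\le k}m_i\,e_{k-i}.$$
The sum defining $c_k$ has at most $n$ terms, and each loses less than 1 in the rounding. Therefore
$$c_k\le2^{b-k}D_k(m,w)<c_k+n .$$
Set flag $k$ exactly when $c_k\ge2^b$. If it is set, then $D_k(m,w)\ge2^k$. If it is not, then $2^{b-k}D_k(m,w)<2^b+n\le2^{b+1}$, as required.

It remains to compute the $c_k$. We may assume that $n$ exceeds a fixed constant, so that $2b+1\le n$. Each $e_p$ takes $O(1)$ word operations. Put $\beta=2^{2b+1}$ and form the integers
$$U=\sum_{i<n}m_i\beta^i,\qquad V=\sum_{p<n}e_p\beta^p .$$
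Every coefficient of the convolution of $(m_i)$ and $(e_p)$ is at most $n2^b<\beta$. There are thus no carries between base-$\beta$ digits, and digit $k$ of $UV$ is $c_k$.

Each of $U$ and $V$ occupies at most $2b+1$ words. Schoolbook multiplication on half-words computes $UV$ with $O(b^2)=O(\log^2n)$ word operations. Each digit meets at most two words, so packing $U$ and $V$ and extracting the $c_k$ takes $O(n)$ operations. ∎

**Proof of Theorem 5.4.** Fix $k$. If bit $k$ of $F$ is set, the output bit is unknown by Lemmas 5.3 and 5.1(1). The ones of $u$ mark the unknown pairs, and $u\mathbin{\&}(u-1)\ne0$ means that there are at least two. The output bit is then unknown by Theorem 4.6.

Otherwise all four spreads are less than $2^{k+1}$, and the inner loop enumerates the cases $(P',Q')$. Their masks are $m$ and $m'$. The word $x$ gives every unknown bit of $P'$ the value of its partner, so
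$$x=x^-,\qquad x\mid m=\overline{P'},\qquad x\oplus m=x^+ .$$
The same holds for $y$. The list is therefore $r_0,\dots,r_4$. By Lemma 5.2, the final test succeeds exactly when every case has bit $k$ known, with one common value. By Lemma 3.1, this holds exactly when bit $k$ of $P\times^\sharp Q$ is known, with that value.

The four filters cost $O(n)$ word operations. Each of the $n$ iterations costs $O(1)$, including the updates of the four reversed words. ∎

## C Proofs for Section 6

**Proof of Proposition 6.1.** (1) For each $k$, put $S=\sum_tS_k(x^{(t)},y^{(t)})$. This is congruent to the concrete result modulo $2^{k+1}$. Flipping one input bit affects one summand, so Lemma 4.1 applies with $h=2^k$. The summands have disjoint operands, so their minima add up to $\min S$ and their maxima to $\max S$.

If some summand has two unknown pairs, Lemma 4.4 gives $\max S-\min S\ge2^k$, and the bit is unknown. Otherwise, Lemma 4.5 gives the extreme values of each summand from at most eight evaluations.

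(2) For the unsigned product, extend both tnums by $n$ known zeros and apply Theorem 5.4 at length $2n$. An operation on double words costs $O(1)$ word operations. For the signed product, first split on the two sign bits. In each of the at most four cases, sign extension yields tnums exactly. Join the results by Lemma 3.1.

(3) An interval of words is a union of at most $2n$ blocks of the form $[a2^j,(a+1)2^j)$. Each block is the concretisation of a tnum. The intersection of two tnums is empty or a tnum. Each operand is thus covered exactly by at most $2n$ tnums. As in Lemma 3.1, the result is the join of $O(n^2)$ optimal products.

(4) Put $h=2^kc$. Bit $k$ of $\lfloor x/c\rfloor$ is the parity of $\lfloor x/h\rfloor$. Choose $a_i\equiv2^i\pmod{2h}$ with $|a_i|\le h$, and let $S(x)=\sum_ia_ix_i$. Then $S(x)\equiv x\pmod{2h}$, and Lemma 4.1 applies. Since $S$ is affine in the unknown bits, its extreme values are read off from the signs of the $a_i$. ∎

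**Proof of Lemma 6.2.** The choice of $N$ makes $\xi2^N$ an integer. Since $|g|\le2A$ and $2^{\ell-1}\ge4A$, we have $|g|+\frac12<2^{\ell-1}$. Expand
$$\xi z=\sum_{s,t\in\Sigma}a_sz_t\,2^{-\ell+(t-s)d}.$$
The terms with $t>s$ are integers, because $d\ge\ell$. The terms with $t=s$ sum to $2^{-\ell}g$. The remaining terms have total absolute value at most $2^{-\ell}\cdot2A|\Sigma|2^{-d}$. This is at most $2^{-\ell}/4$, because $2^d\ge8A|\Sigma|$. ∎

**Proof of Theorem 6.3.** Membership in coNP, and in NP for the last statement, is immediate. We use two NP-complete problems.

- *Max-Cut* [5]: given a graph on vertices $1,\dots,v$ with edge set $E$, and an integer $K\ge1$, is there $u\in\{0,1\}^v$ with $\operatorname{cut}(u)\ge K$? Here $\operatorname{cut}(u)=\sum_{\{i,j\}\in E}(u_i+u_j-2u_iu_j)$.
- *Subset Sum* [6]: given positive integers $w_1,\dots,w_v$ and $t$, is there $u\in\{0,1\}^v$ with $\sum_iw_iu_i=t$?

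In each reduction, $\max\Sigma$ and $\log A$ are polynomially bounded, so the word length is polynomial. We write $\operatorname{frac}$ for the fractional part, and use the following consequence of the bound on $|g|$ in Lemma 6.2:

$$(\ast)\qquad\text{if $g$ is odd and $|\eta|\le\tfrac12$, then }\ \operatorname{frac}\bigl(2^{-\ell}(g+\eta)\bigr)\ge\tfrac12\iff g<0 .$$

*(1) Three factors.* For $u,u'\in\{0,1\}^v$, let
$$G(u,u')=\sum_{\{i,j\}\in E,\ i<j}(u_i+u'_j-2u_iu'_j)-(|E|+1)\sum_{i=1}^v(u_i+u'_i-2u_iu'_i).$$
If $u=u'$, then $G=\operatorname{cut}(u)$. Otherwise $G<0$. Put $u_0=u'_0=1$, and define the coefficients $a_s$ by
$$g=2(G-K)+1=\sum_{i,j=0}^va_{i+(v+1)j}\,u_iu'_j .$$
Then $g$ is odd. It is negative at $u=u'=0$, and it is positive somewhere exactly when a cut of size at least $K$ exists.

Apply Lemma 6.2 with $\Sigma=\{0,\dots,(v+1)^2-1\}$. Take $n=N$, $c=\xi2^N\bmod2^N$, and
$$x=\sum_{i=0}^vu_i2^{id},\qquad y=\sum_{j=0}^vu'_j2^{(v+1)jd}.$$
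These words range over tnums, and $z=xy$ has the digits $z_{i+(v+1)j}=u_iu'_j$. The top bit of $cxy\bmod2^N$ is 1 exactly when $\operatorname{frac}(\xi z)\ge\frac12$. By $(\ast)$, this means $g<0$. The bit is therefore known if and only if there is no cut of size at least $K$.

*(2) Division.* For $0\le i\le v$, let $\sigma_i=i+(2v+1)i^2$. The sum $\sigma_i+\sigma_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. Let $\Sigma$ be the set of these sums, with coefficients
$$a_0=1-2K,\qquad a_{2\sigma_i}=2\deg(i)\ \ (i\ge1),\qquad a_{\sigma_i+\sigma_j}=-2\ \ (\{i,j\}\in E),$$
and all others zero.

Put $u_0=1$ and $w=\sum_{i=0}^vu_i2^{\sigma_id}$, so that $w<2^N$. The number $z=w^2$ has the digit $u_i$ at index $2\sigma_i$, and the digit $2u_iu_j$ at index $\sigma_i+\sigma_j$ for $i<j$. Lemma 6.2 applies with
$$g=2(\operatorname{cut}(u)-K)+1 .$$
Replace $\xi$ by its fractional part, which changes $\xi z$ only by an integer. Define
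$$T=3N+\ell+2,\qquad n=3T+1,\qquad c=\xi2^{3T+1},\qquad y=2^T+w .$$
Then $c$ is a word, and $y$ ranges over a tnum that excludes zero. From $2^{3T}+w^3=y\,(2^{2T}-2^Tw+w^2)$ we obtain
$$\frac{c}{2y}=\xi2^{2T}-\xi2^Tw+\xi w^2-\frac{\xi w^3}{y}.$$
The first two terms are integers. The last has absolute value at most $2^{3N-T}=2^{-\ell}/4$. Hence $c/(2y)\equiv2^{-\ell}(g+\eta)\pmod1$ with $|\eta|\le\frac12$.

The quotient $\lfloor c/y\rfloor$ is odd exactly when $\operatorname{frac}(c/(2y))\ge\frac12$, that is, by $(\ast)$, when $g<0$. This holds at $u=0$. Bit 0 of the quotient is therefore known if and only if there is no cut of size at least $K$.

*(3) Remainder.* Given a Subset Sum instance, let $\Sigma=\{0,\dots,v+1\}$ and
$$a_0=2,\qquad a_i=4w_i\ \ (1\le i\le v),\qquad a_{v+1}=1-4t .$$
Let $z=2^{(v+1)d}+\sum_{i=1}^vu_i2^{id}$, so that $z<2^N$. Then
$$g=1+4\Bigl(\sum_iw_iu_i-t\Bigr).$$
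Thus $g=1$ for a solution, and otherwise $g\ge5$ or $g\le-3$. Also $|2^\ell\xi-2|\le A2^{-d}\le\frac18$, and in particular $0<\xi<\frac13$.

Define
$$T=N+\ell+2,\qquad s=\Bigl\lceil\frac{2^T\xi}{1-\xi}\Bigr\rceil,\qquad c=2^T+s,\qquad \xi'=\frac sc .$$
Then $0<s<2^T$. The function $\tau\mapsto\tau/(2^T+\tau)$ is increasing for $\tau\ge0$, with derivative at most $2^{-T}$. Hence $0\le\xi'-\xi\le2^{-T}$, and consequently
$$\xi'z\equiv2^{-\ell}(g+\eta)\pmod1\ \text{ with }|\eta|\le\tfrac12,\qquad \tfrac32<2^\ell\xi'<\tfrac52 .$$
It follows that $\operatorname{frac}(\xi'z)\in(0,\xi']$ exactly when $g=1$.

Take $n=T+N$ and $x=2^Tz$, which ranges over a tnum. Since $c<2^{T+1}$, bit $T$ of $x\bmod c$ is 1 exactly when $x\bmod c\ge c-s$. As $x\equiv-sz\pmod c$, this is equivalent to $0<sz\bmod c\le s$, that is, to $\operatorname{frac}(\xi'z)\in(0,\xi']$. The bit is therefore 1 precisely at solutions. It is 0 at $u=0$, so it is known if and only if the instance has no solution.

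*The least product.* Keep $\xi$ and $z$ from (3), and take $n=N$, $c=\xi2^N$ and $x=z$. Then $cx\bmod2^N=2^N\operatorname{frac}(\xi z)$. By Lemma 6.2, this is at most $2^{N-\ell+1}$ exactly when $g=1$. ∎

**Proof of Corollary 6.4.** The addition and subtraction algorithms analysed in [10] are optimal, and negation is subtraction from zero. Multiplication is Theorem 5.4.

For a bitwise operation, each output bit depends on two input bits and can be decided by enumeration. For a shift by a fixed amount, each output bit is a constant or a copy of one input bit. A shift by an uncertain amount has at most $n+1$ distinct effects, which can be enumerated and joined by Lemma 3.1.

A polynomial-time optimal operator for division or remainder would solve a coNP-complete problem, by Theorem 6.3. ∎
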